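\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\lc}{\langle}
\newcommand{\rc}{\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rs}{\mathop{\mathsf{rist}}\nolimits}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Md}{\mathbf{Mod}}
\newcommand{\Sm}{\mathbf{Sim}}
\newcommand{\Cm}{\mathbf{Com}}

\title{A criterion for the existence of minimal generating sets\\ in wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every nontrivial permutation group $(A,X)$ of finite degree we determine
the groups $H$ for which the permutational wreath product $(A,X)\wr H$ has a
minimal generating set. In degree at least three the answer depends on
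$(A,X)$ only through a set of primes; in degree two it is different. As an
application we give a criterion for an infinitely iterated wreath product of
finite transitive groups to have a minimal generating set.
\end{abstract}

\section{Introduction}

This paper is devoted to the following question, in which minimality is
understood with respect to inclusion.

\begin{problem}\label{prob}
Let $(A,X)$ be a permutation group of finite degree. For which groups $H$
does the wreath product $(A,X)\wr H$ have a minimal generating set?
\end{problem}

The question comes from automata theory. In 1965 B.~Cs\'ak\'any and
F.~G\'ecseg \cite{CG} asked, in the language of automata, for minimal
generating sets of the full and the finite-state automorphism groups of a
regular rooted tree. Ya.~Lavrenyuk \cite{L1,L2} proved that such sets exist.
His main theorem gives a sufficient condition in Problem~\ref{prob}, called
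the L-condition. It requires $(A,X)$ to have a property {\bf PS}, which
forces it to be transitive, nonregular and of degree at least five. It also
requires a quotient $H/R$ with a minimal generating set of cardinality $|H|$.
Here either $R\le H'$, or $H/R$ is abelian of exponent dividing some $k$ and
$|H|$ of the generators lift to elements of order $k$. Later Lavrenyuk and
A.~Oliynyk \cite{LO} treated groups of $p$-automata by lifting generators
from an abelian quotient. We know of no earlier condition in
Problem~\ref{prob} that is both necessary and sufficient.

Abelian groups with a minimal generating set were characterized by
P.~R\r{u}\v{z}i\v{c}ka \cite{R} in the uncountable case, and by M.~Hrbek and
R\r{u}\v{z}i\v{c}ka \cite{HR} in general. F.~Le Ma\^{\i}tre and P.~Wesolek
\cite{LW} characterized the profinite branch groups of uncountable
cofinality; such groups have no minimal generating sets. Topological
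generation of iterated wreath products is studied in \cite{B,DL}.

We solve Problem~\ref{prob} for all permutation groups of degree at least
three, transitive or not (Theorem~\ref{main}), and for the symmetric group of
degree two (Theorem~\ref{two}). This covers every nontrivial $A$. We make no
claim about the remaining cases, in which the wreath product is just $H$ or
$H\times H$. It follows that {\bf PS} can be replaced in Lavrenyuk's theorem
by $|X|\ge3$, and that this bound is sharp (Propositions~\ref{noPS}
and~\ref{exp4}). We also find when the restrictions on $R$ can be dropped
(Proposition~\ref{all}). Finally, we apply the criterion to infinitely
iterated wreath products (Theorems~\ref{iter} and~\ref{cyc}).

\section{Main theorem}

Let $(A,X)$ be a permutation group on a finite set. As in \cite{L1}, the top
group is written on the left, so that $(A,X)\wr H=A\ltimes H^X$. We write
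$H'$ for the commutator subgroup, $H^p$ for the subgroup generated by $p$-th
powers, and $\nc{Y}$ for the normal closure of $Y$. A \emph{direct sum} of
groups is their restricted direct product. If $H$ is finitely generated, then
so is the wreath product, and it has a minimal generating set.

An element of a generating set is \emph{essential} if the other elements do
not generate the group. The same word is used for normal generating sets. A
prime $p$ is \emph{active} for $(A,X)$ if the permutation module $\F_pX$ has
a simple quotient on which $A$ acts nontrivially.

For an infinite cardinal $\lambda$ we introduce four conditions.
\begin{description}
\item[$\Ab(\lambda)$:] The group $H/H'$ has a minimal generating set of
cardinality $\lambda$.
\item[$\Md(\lambda)$:] There is an active prime $p$ with
$\dim H/H^pH'\ge\lambda$.
\item[$\Sm(\lambda)$:] The group $H$ maps onto a direct sum of $\lambda$
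nonabelian simple groups.
\item[$\Cm(\lambda)$:] Some generating set of $H$ has at least $\lambda$
essential elements lying in $H'$.
\end{description}
Only the second condition involves $(A,X)$. Our main results are as follows.

\begin{theorem}\label{main}
Let $|X|\ge3$, and let $H$ be a group of cardinality $\kappa$ that is not
finitely generated. Then $(A,X)\wr H$ has a minimal generating set if and
only if at least one of $\Ab(\kappa)$, $\Md(\kappa)$, $\Sm(\kappa)$,
$\Cm(\kappa)$ holds.
\end{theorem}

\begin{theorem}\label{two}
Let $(A,X)$ be the symmetric group of degree two, and let $H$ be a group of
cardinality $\kappa$ that is not finitely generated. Then $(A,X)\wr H$ has a
minimal generating set if and only if $H$ has a normal generating set of
cardinality $\kappa$ with at most $\lambda$ inessential elements, for some
cardinal $\lambda$ of one of the following kinds:
\begin{enumerate}
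\item $\lambda=0$;
\item $\lambda$ is infinite, and either $\Cm(\lambda)$ holds or $H$ maps onto
a direct sum of $\lambda$ simple groups of order greater than two.
\end{enumerate}
\end{theorem}

\subsection*{Proof of Theorem \ref{main}}

We begin with notation. Put $G=(A,X)\wr H$ and $K=H^X$. For $x\in X$ let
$K_x$ be the $x$-th factor of $K$, let $\pi_x:K\to H$ be the projection, and
let $h_{[x]}\in K_x$ be the copy of $h\in H$. The smallest $A$-invariant
subgroup containing $Y\subseteq K$ is denoted by $\lc Y\rc_A$, and $Y$ is
said to \emph{$A$-generate} it. The lemmas below assume $|X|\ge3$ only where
this is stated.

Ordinary generation, normal generation and $A$-generation are instances of
generation in a group with operators. The following remarks apply to all
three, with subgroups understood to be invariant under the operators. Let
$(g_i)_{i\in I}$ be a generating family, possibly with repetitions. Call
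$J\subseteq I$ \emph{removable} if $(g_i)_{i\notin J}$ still generates, and
call $g_i$ \emph{essential} if $\{i\}$ is not removable. A family of subgroups
is \emph{point-finite} if each element lies outside only finitely many of
them. A family of homomorphisms is point-finite if the family of kernels is.
\begin{itemize}
\item[(E1)] If only finitely many members are inessential, then deleting a
maximal removable set leaves a minimal generating family.
\item[(E2)] If $g_i$ is essential, then by Zorn's lemma some maximal subgroup
omits $g_i$ and contains all the other members. We call it a \emph{witness}
of $g_i$. Witnesses chosen for distinct members form a point-finite family.
\item[(E3)] Suppose that the $g_j$, $j\in J$, are essential and that $J$ is
removable modulo a normal subgroup $L$. Write $g_j=l_jd_j$, where $l_j\in L$
and $d_j$ is generated by the $g_i$, $i\notin J$. Replacing each $g_j$,
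$j\in J$, by $l_j$ gives a generating family with the same witnesses.
\end{itemize}

We shall use Hajnal's free set theorem \cite{H} in the following form. If $J$
is uncountable and $\varphi(j)$ is a finite subset of $J\setminus\{j\}$ for
each $j\in J$, then there is $J'\subseteq J$ with $|J'|=|J|$ and
$\varphi(j)\cap J'=\emptyset$ for all $j\in J'$.

\begin{lemma}\label{base}
The group $G$ has a minimal generating set if and only if $K$ has a minimal
$A$-generating family. Such a family has cardinality $\kappa$.
\end{lemma}
\begin{proof}
A minimal $A$-generating family, together with $A$, generates $G$, and its
members remain essential. So (E1) applies. Conversely, let $S$ be a minimal
generating set of $G$. Choose a finite $S_0\subseteq S$ with
$A\le\lc S_0\rc$, and write $s=a_sk_s$ with $a_s\in A$, $k_s\in K$. The $k_s$
$A$-generate $K$. For $s\notin S_0$ the subgroup $\lc S\setminus\{s\}\rc$
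contains $A$ and all $k_t$ with $t\ne s$, but not $k_s$. Again (E1) applies.
The last assertion holds because $H$ is not finitely generated.
\end{proof}

\begin{lemma}\label{dich}
Let $(g_i)_{i\in I}$ generate a group with operators, and let $J\subseteq I$
have infinite cardinality $\lambda$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] The set $J$ has a removable subset of cardinality $\lambda$.
\item[(b)] After the deletion of some finite removable $J_0\subseteq J$, fewer
than $\lambda$ of the members $g_j$, $j\in J\setminus J_0$, are inessential.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that (b) fails. Then $\lambda$ of the $g_j$, $j\in J$, are inessential,
and each of these is generated by finitely many other members. If $\lambda$
is uncountable, Hajnal's theorem gives (a).

If $\lambda$ is countable, we choose distinct $j_1,j_2,\ldots\in J$ so that
each $\{j_1,\ldots,j_m\}$ is removable. Having chosen $j_m$, fix a finite set
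$P_m\subseteq I\setminus\{j_1,\ldots,j_m\}$ whose members generate a subgroup
containing $g_{j_m}$. Since (b) fails, $j_{m+1}$ can be taken outside
$P_1\cup\dots\cup P_m$. The set of all $j_m$ misses every $P_m$, so it is
removable.
\end{proof}

\begin{lemma}\label{pf}
\begin{enumerate}
\item Let $H\to T_j$, $j\in J$, be an infinite point-finite family of
epimorphisms onto simple groups. Then the image of $H$ in $\bigoplus_JT_j$
projects isomorphically onto $\bigoplus_{J'}T_j$ for some $J'\subseteq J$
with $|J'|=|J|$.
\item Let $B$ be an abelian group, and let $(M_j)$ be a point-finite family
of maximal $A$-submodules of $B^X$. Then each $B^X/M_j$ is a quotient of
$\F_{p_j}X$ for a prime $p_j$, and there is a point-finite family of
epimorphisms $B\to\F_{p_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $V$ be the image. Take $J''$ maximal such that $V$ meets
$\bigoplus_{J''}T_j$ trivially, and put $J'=J\setminus J''$. Then $V$ embeds
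in $\bigoplus_{J'}T_j$. By maximality its image meets each $T_j$, $j\in J'$,
nontrivially. This intersection is normal in $T_j$, so it equals $T_j$.
Finally, $V$ is normally generated by $|J'|$ elements, whose finite supports
must cover $J$.

2. A simple $\mathbb{Z}A$-module is finitely generated as a group, hence is
an elementary abelian $p$-group. So $B^X/M_j$ is a simple quotient of
$(B/p_jB)^X$, a direct sum of copies of $\F_{p_j}X$. To obtain $B\to\F_{p_j}$,
restrict the quotient map to a coordinate on which it is nonzero and compose
with a suitable linear functional.
\end{proof}

For an abelian group $B$ with $|B|\le\kappa$ consider two properties.
\begin{itemize}
\item[(P)] There is a point-finite family of epimorphisms $B\to\F_{p_j}$ such
that, for every prime $p$, we have $p_j\ne p$ for $\kappa$ indices $j$.
\item[(T)] For some prime $p$ the torsion elements of $B$ span a subspace of
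dimension $\kappa$ in $B/pB$.
\end{itemize}
Lemma~\ref{absuf} and the case $|X|=1$ of Lemma~\ref{abnec} say that $B$ has
a minimal generating set of cardinality $\kappa$ if and only if (P) or (T)
holds. This is a form of the theorem of Hrbek and R\r{u}\v{z}i\v{c}ka
\cite{HR,R}. We include proofs because we need a version with operators.

\begin{lemma}\label{absuf}
If $B$ has (P) or (T), then it has a minimal generating set of cardinality
$\kappa$.
\end{lemma}
\begin{proof}
Assume (P). The image of $B$ in $\bigoplus\F_{p_j}$ is a direct sum of groups
of prime order. For each $p$ there are $\kappa$ summands of order other than
$p$, since their finite supports cover $\{j: p_j\ne p\}$. A maximal family of
disjoint pairs of summands of different orders therefore has cardinality
$\kappa$. So $B$ maps onto $\bigoplus_{i<\kappa}\mathbb{Z}/r_is_i\mathbb{Z}$
with primes $r_i\ne s_i$. Let $w_i$ map to a generator of the $i$-th summand,
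let $d_i$ run through the kernel, and choose integers $m_i\equiv1\pmod{r_i}$,
$m_i\equiv0\pmod{s_i}$. The elements $m_iw_i+d_i$ and $(m_i-1)w_i+d_i$
generate $B$. Their images form a minimal generating set of the quotient, so
none of them can be omitted.

Assume (T). Choose elements $b_i$ that give a basis of $B/pB$, with $\kappa$
of them of $p$-power order. Write $B=\{g_\xi:\xi<\kappa\}$. At step $\xi$ of
a transfinite recursion we alter one $b_j$ and freeze finitely many members,
including $b_j$. Frozen members are never altered again. Choose an unfrozen
$b_j$ of $p$-power order $p^m$. The current family generates $B$ modulo $pB$,
hence modulo $p^{m+1}B$. Thus
$$g_\xi=g+sb_j+p^{m+1}c,\qquad g\in\lc b_i:i\ne j\rc,\quad 1\le s\le p^m,\quad c\in B.$$
Write $s=p^lt$ with $p\nmid t$, and replace $b_j$ by $b_j'=tb_j+p^{m+1-l}c$.
Then $g_\xi=g+p^lb_j'$. Freeze $b_j'$ and the members used to express $g$.
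Modulo $pB$ each member changes at most once, by a nonzero scalar. Hence the
final family generates $B$ and gives a basis of $B/pB$.
\end{proof}

The next two lemmas give the necessity part of the theorem.

\begin{lemma}\label{abnec}
Let $B$ be abelian, $|B|\le\kappa$. Suppose that $B^X$ has an $A$-generating
family $(b_i)_{i\in I}$ with $|I|=\kappa$ and with fewer than $\kappa$
inessential members. Then $B$ has (P) or (T), or $\dim B/pB=\kappa$ for an
active prime $p$.
\end{lemma}
\begin{proof}
Assume that (P) and (T) fail. Apply Lemma~\ref{pf} to witnesses $M_j$ of the
essential members. As (P) fails, all but fewer than $\kappa$ of the $p_j$
equal one prime $p$, and $\dim B/pB=\kappa$. Suppose that $p$ is not active.
Then $B^X/M_j$ is the trivial module $\F_p$ whenever $p_j=p$.

Let $C$ be the largest quotient of $B^X$ with trivial action. It is a direct
sum of copies of $B$, one for each orbit, and the images $c_i$ of the $b_i$
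generate it. For $p_j=p$ we have $\chi_j:C\to\F_p$ with $\chi_j(c_i)\ne0$
exactly when $i=j$. Let $J$ consist of those $j$ for which $\chi_j$ vanishes
on all torsion elements. The $\chi_j$ are point-finite and (T) fails, so
$|I\setminus J|<\kappa$.

The $c_j$, $j\in J$, are a basis of a free abelian group $C_1$. Indeed,
dividing a nontrivial relation by the greatest common divisor of its
coefficients would give a torsion element not killed by some $\chi_j$,
$j\in J$. Put $C_0=\lc c_i:i\notin J\rc$. Then $C/C_0\cong C_1/(C_1\cap C_0)$,
and $C_1\cap C_0$ is generated by fewer than $\kappa$ elements. Hence $C$ maps
onto a free abelian group of rank $\kappa$. Reduce $\kappa$ of its
coordinates modulo $2$ and $\kappa$ others modulo $3$. Restricting each
resulting map to a summand $B$ on which it is nonzero, we obtain (P), a
contradiction.
\end{proof}

\begin{lemma}\label{nonab}
Let $(k_i)_{i\in I}$ be a minimal $A$-generating family of $K$. If a set
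$J\subseteq I$ of infinite cardinality $\lambda$ is removable modulo $K'$,
then $\Sm(\lambda)$ or $\Cm(\lambda)$ holds.
\end{lemma}
\begin{proof}
By (E3) we may assume that $k_j\in K'$ for $j\in J$. The conjugates $k_i^a$,
indexed by $I\times A$, generate $K$ in the ordinary sense, and no set
$\{j\}\times A$ is removable. Let $A=\{a_1,\ldots,a_m\}$. Apply
Lemma~\ref{dich} to $J\times\{a_1\}$. If (a) holds, delete the resulting set
$J_1\times\{a_1\}$, apply the lemma to $J_1\times\{a_2\}$, and so on. Case (a)
cannot occur $m$ times. So $K$ has an ordinary generating family with
$\lambda$ essential members $c_j\in K'$. Let $M_j$ be their witnesses.

If for some $x$ we have $\pi_x(M_j)\ne H$ for $\lambda$ indices $j$, then
applying $\pi_x$ to the family gives $\Cm(\lambda)$. So we may assume that
$\pi_x(M_j)=H$ for all $x$ and $j$. In particular $|X|\ge2$.

Each $M_j$ has a proper projection to some pair of coordinates, by the
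following standard argument. Otherwise, given $x$ and elements $h_y\in H$
for $y\ne x$, choose $m_y\in M_j$ with $\pi_x(m_y)=h_y$ and $\pi_y(m_y)=e$.
The iterated commutator of the $m_y$ lies in $K_x$, and its $x$-th coordinate
is the iterated commutator of the $h_y$. Hence $M_j$ contains a term of the
lower central series of $K$. Being maximal, it contains $K'$, although
$c_j\notin M_j$.

We may assume that the pair $x,y$ is the same for all $j$. By Goursat's lemma
and maximality,
$$M_j=\{k\in K:\alpha_j\pi_x(k)=\beta_j\pi_y(k)\}$$
for epimorphisms $\alpha_j,\beta_j$ of $H$ onto a simple group $T_j$. This
group is nonabelian since $K'\not\le M_j$. We have $\alpha_j(h)=e$ exactly
when $h_{[x]}\in M_j$. So the $\alpha_j$ are point-finite, and
Lemma~\ref{pf} gives $\Sm(\lambda)$.
\end{proof}

We turn to sufficiency. The idea of attaching the elements of a subgroup to
independent generators, and recovering them by commutators, is due to
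Lavrenyuk \cite{L1}.

\begin{lemma}\label{three}
Let $|X|\ge3$, and let $R\le H'$ be normal in $H$. If $H/R$ has a minimal
generating set of cardinality $\kappa$, then $K$ has a minimal $A$-generating
family.
\end{lemma}
\begin{proof}
Let $f_i$, $i<\kappa$, be preimages of the generators. For every $i$ and
every orbit $O$ of $A$ choose $x(i,O)\in O$, so that each point of $X$ is
chosen $\kappa$ times. Put
$$q_{i,O}=(f_i)_{[x(i,O)]}\,d_{i,O},$$
where, for each $x$, the $d_{i,O}$ with $x(i,O)=x$ run through $R^X$. Modulo
$R^X$ this is a minimal $A$-generating family. So it suffices to show that
the subgroup $N$ which it $A$-generates contains $K'$.

For each $y$ the projection of $N$ to $H^{X\setminus\{y\}}$ contains
$R^{X\setminus\{y\}}$. It is onto because $NR^X=K$. Let $x,y,z$ be distinct
and $g,h\in H$. Then $N$ meets both $g_{[x]}K_y$ and $h_{[x]}K_z$. Taking a
commutator, we get $[g,h]_{[x]}\in N$.
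\end{proof}

For the other three conditions we attach the same element to two generators
$u,v$, and recover $u$ from $uv^{-1}$, as in the first half of
Lemma~\ref{absuf}. The next two lemmas produce such pairs from
$\Cm(\lambda)$.

\begin{lemma}\label{pair}
Let $M,M^*$ be nonnormal maximal subgroups of a group $\Gamma$, with normal
cores $C,C^*$, and let $C^*\not\le C$. Then there are $u\in M^*\setminus M$
and $v\in M\setminus M^*$ such that $N=\nc{uv^{-1}}$ contains $u$ and
$$\Gamma=N(M\cap M^*)=\lc M\cap M^*,u,v\rc.$$
\end{lemma}
\begin{proof}
We have $\Gamma=C^*M$. The subgroup $Z=\{g:[g,C^*]\le C\}$ contains $C$. It
is proper, since otherwise $C^*$ would normalize $M$. Choose
$w\notin Z\cup C^*$ and put $N=\nc{w}$. The normal subgroup $N\cap C^*$
contains $[w,C^*]$, so it is not contained in $C$. It is therefore transitive
on $\Gamma/M$, and it acts trivially on $\Gamma/M^*$. Since $N$ is transitive
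on $\Gamma/M^*$, it is transitive on $\Gamma/M\times\Gamma/M^*$. Thus
$\Gamma=N(M\cap M^*)$.

The element $w$ moves a point of each factor. After conjugating it, we may
assume that $w\notin M\cup M^*$. Choose $u\in N\cap C^*$ with $uM=wM$, and put
$v=w^{-1}u$. Then $u\in M^*\setminus M$, $v\in M\setminus M^*$ and
$uv^{-1}=w$. As $M$ maps onto $\Gamma/C^*$, the subgroup $M\cap M^*$ is
maximal in $M$. Hence $\lc M\cap M^*,v\rc=M$, and $\lc M,u\rc=\Gamma$.
\end{proof}

\begin{lemma}\label{com}
Assume $\Cm(\lambda)$. Then there are a finite set $F\subseteq H$ and a
generating family of $H$, consisting of a subgroup $E$ and $\lambda$ pairs
$u_i,v_i$, in which all $u_i,v_i$ are essential and
$u_i\in\nc{F,u_iv_i^{-1}}$.
\end{lemma}
\begin{proof}
Let $H=\lc E_0,f_j:j\in J\rc$, where $E_0$ is a subgroup, $|J|=\lambda$, and
the $f_j\in H'$ are essential. Since $E_0H'=H$, no maximal subgroup containing
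$E_0$ is normal. Note that we are done if we find a generating family with
$\lambda$ essential members in the normal closure of a finite set, since
these members may be paired arbitrarily.

\emph{Case 1: $\lambda$ is uncountable.} Let $M_j$ be a witness of $f_j$.
Take a maximal family of disjoint pairs $P\subseteq J$ whose two witnesses
have different cores. If there are $\lambda$ such pairs, call them blocks,
and let $U_P=\{u,v\}$ be given by Lemma~\ref{pair}. Otherwise $\lambda$ of the
$M_j$ have a common core $C$. Fix $g\notin C$. For each of these indices call
$P=\{j\}$ a block, and let $U_P$ consist of one element of
$\nc{g}\setminus M_j$.

In both cases there is a finite set $E_P\subseteq\bigcap_{j\in P}M_j$ with
$f_j\in\lc E_P,U_P\rc$ for $j\in P$. The witnesses are point-finite. So
Hajnal's theorem selects $\lambda$ blocks such that $E_P\cup U_P\subseteq M_j$
whenever $P$ is selected and $j$ lies in another selected block. Let $E$ be
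the intersection of the $M_j$ over all selected blocks. It contains $E_0$,
the selected $E_P$, and the $f_j$ with $j$ outside the selected blocks. Hence
$E$ and the selected $U_P$ generate $H$. The same $M_j$ show that the elements
of these $U_P$ are essential, as required.

\emph{Case 2: $J=\{1,2,\ldots\}$.} If an infinite subset of $J$ is removable
modulo $\nc{F}$ for some finite $F$, we are done by (E3). Otherwise
Lemma~\ref{dich} and (E2) show that, for every finite $F$, the subgroup
$E_0\nc{F}$ lies in a maximal subgroup of $H$.

Starting with $B_0=H$ and $F_0=\emptyset$, we construct decreasing subgroups
$B_m\ge E_0$ and increasing finite sets
$F_m\supseteq U_m=\{u_1,v_1,\ldots,u_m,v_m\}$ such that, for $m\ge1$,
$$H=\nc{F_m}B_m=\lc B_m,U_m\rc,\qquad f_m\in\lc F_m\cap B_m,U_m\rc.$$
At step $m$ choose a maximal subgroup $M_m\ge E_0\nc{F_{m-1}}$, an element
$g\notin M_m$, and a maximal subgroup $M_m^*\ge E_0\nc{F_{m-1},g}$. These two
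subgroups satisfy the hypotheses of Lemma~\ref{pair}. So do their
intersections with $\Gamma=B_{m-1}$, because $B_{m-1}$ maps onto
$H/\nc{F_{m-1}}$. Let $u_m,v_m\in B_{m-1}$ be given by that lemma, and put
$B_m=B_{m-1}\cap M_m\cap M_m^*$. Then
$$B_{m-1}=\lc B_m,u_m,v_m\rc\le\nc{u_mv_m^{-1}}B_m,$$
so a sufficiently large finite $F_m$ has the required properties.

Put $E=\bigcap B_m$. All maximal subgroups chosen after step $m$ contain
$F_m$, so $F_m\cap B_m\subseteq E$. Hence $E$ and the $u_m,v_m$ generate $H$.
Of these generators, $M_m$ omits only $u_m$ and $M_m^*$ omits only $v_m$.
Finally, $u_m\in\nc{u_mv_m^{-1}}$.
\end{proof}

Now let $|X|\ge2$. Let $O\subseteq X$ be an orbit of length at least two if
$A$ is nontrivial, and any two-element set otherwise. Denote two points of
$O$ by $0$ and $1$. A \emph{reserve} of infinite size $\lambda$ consists of an
$A$-invariant subgroup $D\le K$, a finite set $F\subseteq K$, and elements
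$u_i,v_i\in K$, $i\in I$, where $|I|=\lambda$, with the following properties.
\begin{itemize}
\item[(R1)] The elements of $D$ and the $u_i,v_i$ form an $A$-generating
family of $K$ in which all $u_i,v_i$ are essential.
\item[(R2)] One of the following holds:
\begin{itemize}
\item[(i)] $u_i\in\lc u_iv_i^{-1}\rc_A$ for all $i$;
\item[(ii)] $I=I_0\sqcup I_1$ with $|I_0|=|I_1|=\lambda$; for $i\in I_x$ the
elements $u_i,v_i$ lie in $K_x$, and $u_i$ lies in the normal closure of
$(F\cap K_x)\cup\{u_iv_i^{-1}\}$ in $K_x$.
\end{itemize}
\item[(R3)] $H=\pi_0(D\cap K_0)\nc{Z}$ for some $Z\subseteq H$ with
$|Z|\le\lambda$.
\end{itemize}
The last property is needed only for Theorem~\ref{two}.

\begin{lemma}\label{res}
A reserve of size $\lambda$ exists if $H$ maps onto a direct sum of $\lambda$
groups of active prime orders, or if $\Sm(\lambda)$ or $\Cm(\lambda)$ holds.
\end{lemma}
\begin{proof}
In the first case $K$ maps $A$-equivariantly onto $\bigoplus_I\F_{p_i}X$, and
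hence onto $\bigoplus_I(\F_{p_i}\oplus S_i)$, where $\F_{p_i}$ is the trivial
module and $S_i$ is a nontrivial simple module. Let $D$ be the kernel and
$F=\emptyset$. Choose $w_i$ mapping to an element $(1,s_i)$ of the $i$-th
summand with $s_i\ne0$. This element generates the summand as a module. So
some $u_i\in\lc w_i\rc_A$ maps to $(1,0)$. Put $v_i=w_i^{-1}u_i$. Then $v_i$
maps to $(0,-s_i)$ and $u_iv_i^{-1}=w_i$, which gives (R1) and (R2)(i).
Property (R3) holds because $D$ has index $\lambda$.

In the other two cases split $I=I_0\sqcup I_1$ as in (R2)(ii), and put $x_i=x$
for $i\in I_x$.

Assume $\Sm(\lambda)$, and write $H/R=\bigoplus_I(T_i\times T_i^*)$ with
nonabelian simple factors. Let $w_i\in H$ map to an element $(t_i,t_i^*)$ of
the $i$-th summand with both components nontrivial. Some $g_i\in\nc{w_i}$
maps to $(t_i,e)$. Put $u_i=(g_i)_{[x_i]}$, $v_i=(w_i^{-1}g_i)_{[x_i]}$ and
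$F=\emptyset$. Let $D$ consist of the tuples whose coordinates in $O$ are
congruent modulo $R$. Then $D$ contains $R^X$ and the $K_x$ with $x\notin O$,
and it projects onto every coordinate. Therefore $\lc D,u_i\rc_A$ contains
the preimage of $T_i$ in $K_{x_i}$. It contains the corresponding subgroup of
every $K_x$, $x\in O$: use conjugation if $O$ is an orbit, and multiplication
by elements of $D$ if $|O|=2$. The same holds for $v_i$ and $T_i^*$, so our
family $A$-generates $K$. Only $u_i$ has a nondiagonal image in $T_i^O$, and
similarly for $v_i$. This proves (R1). Property (R2)(ii) is clear, and (R3)
holds with $Z=\{w_i:i\in I\}$.

Assume $\Cm(\lambda)$, and take $E,F,u_i,v_i$ from Lemma~\ref{com}. Place
$u_i,v_i$ in $K_{x_i}$, and place a copy of $F$ in each of $K_0,K_1$. Let $D$
be generated by $E^X$ and by the copies of each $u_i,v_i$ in all coordinates
outside the orbit of $x_i$. The resulting family $A$-generates $K$. Applying
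$\pi_{x_i}$ shows that the chosen copies of $u_i,v_i$ are essential. Property
(R2)(ii) is clear, and (R3) holds with $Z=\{u_i,v_i:i\in I\}$.
\end{proof}

\begin{lemma}\label{abs}
Fix a reserve, elements $d_i\in D$ and a set $Q\subseteq D$. Let $N$ be
$A$-generated by $F$, $Q$ and all $u_id_i$, $v_id_i$.
\begin{enumerate}
\item All but finitely many of the $u_id_i,v_id_i$ are essential in this
$A$-generating family of $N$.
\item If (R2)(i) holds, or if $\pi_x(D)\le\pi_x(N)$ for $x=0,1$, then $N$
contains all $u_i,v_i,d_i$.
\item If the reserve has size $\kappa$, then $K$ has a minimal $A$-generating
family.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A witness of $u_i$ in (R1) omits $u_id_i$. It contains all the other
listed generators as soon as it contains $F$, which happens for all but
finitely many $i$. The same applies to $v_i$.

2. We have $u_iv_i^{-1}=(u_id_i)(v_id_i)^{-1}\in N$. So it suffices to prove
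that $u_i\in N$, and in case (R2)(i) this is immediate. In case (R2)(ii) the
equality $K=\lc N,D\rc$ gives $\pi_x(N)=H$ for $x=0,1$. Hence $N\cap K_x$ is
normal in $K_x$, and again $u_i\in N$.

3. Let the $d_i$ run through $D$. In case (R2)(ii) let them do so on each of
$I_0$ and $I_1$. Then $\pi_x(D)\le\pi_x(N)$, because $\pi_x(u_id_i)=\pi_x(d_i)$
for $i\in I_{1-x}$. In both cases $N=K$ by part 2. Now apply part 1 and (E1).
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Each of the four
conditions is sufficient by Lemmas~\ref{base}, \ref{three}, \ref{res}
and~\ref{abs}. Conversely, if $G$ has a minimal generating set, take a
minimal $A$-generating family $(k_i)_{i\in I}$ of $K$. Apply Lemma~\ref{dich}
to its image in $K/K'$, with $J=I$. In case (a), Lemma~\ref{nonab} gives
$\Sm(\kappa)$ or $\Cm(\kappa)$. In case (b), Lemmas~\ref{abnec}
and~\ref{absuf} give $\Ab(\kappa)$ or $\Md(\kappa)$. \qed

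\subsection*{Proof of Theorem \ref{two}}

Here $K=H\times H$, and the active primes are the odd ones. For a normal
subgroup $R$ of $H$ put $\Delta_R=\{(a,b)\in K: b^{-1}a\in R\}$. This is an
$A$-invariant subgroup, and it is proper if $R\ne H$.

\begin{lemma}\label{twonec}
If $K$ has a minimal $A$-generating family, then the condition of
Theorem~\ref{two} holds.
\end{lemma}
\begin{proof}
Let the family consist of $k_i=(a_i,b_i)$, $i\in I$. It lies in no proper
$\Delta_R$, so the elements $y_i=b_i^{-1}a_i$ normally generate $H$. Delete
from $(y_i)$ a finite removable set, chosen so that the number $\lambda$ of
remaining inessential members is least possible. Then $\lambda$ is zero or
infinite. There is a normal generating set of cardinality $\kappa$ with at
most $\lambda$ inessential elements: take the remaining $y_i$ if
$\lambda<\kappa$, and all of $H$ if $\lambda=\kappa$.

Let $\lambda$ be infinite. Apply Lemma~\ref{dich} to the remaining inessential
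members. Case (b) contradicts the choice of $\lambda$. So there is
$J\subseteq I$ with $|J|=\lambda$ such that the $k_i$, $i\notin J$, lie in no
common proper $\Delta_R$.

Now apply Lemma~\ref{dich} to $J$ and the image of $(k_i)_{i\in I}$ in $K/K'$.
In case (a) we are done by Lemma~\ref{nonab}. In case (b) we obtain a
point-finite family of $\lambda$ maximal submodules of $K/K'$, each containing
the images of all $k_i$, $i\notin J$. A simple quotient of characteristic two
is trivial, so it is given by $(a,b)\mapsto\chi(a)+\chi(b)$ for some
$\chi:H\to\F_2$. Its kernel in $K$ is $\Delta_{\ker\chi}$, which is excluded.
By Lemma~\ref{pf}, $H$ maps onto a direct sum of $\lambda$ groups of odd prime
order.
\end{proof}

\begin{lemma}\label{twosuf}
If the condition of Theorem~\ref{two} holds, then $K$ has a minimal
$A$-generating family.
\end{lemma}
\begin{proof}
Let $Y$ be the given normal generating set. If $\lambda$ is infinite,
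Lemma~\ref{res} gives a reserve of size $\lambda$, and by Lemma~\ref{abs} we
may assume that $\lambda<\kappa$. If $\lambda=0$, put $D=K$ and
$I=F=Z=\emptyset$.

There are sets $Y_1\subseteq Y$ and $D_1\subseteq D$ of cardinality at most
$\lambda$ such that, with $L=\nc{Y_1}$:
\begin{itemize}
\item $Y_1$ contains the inessential elements of $Y$, and $Z\subseteq L$;
\item $L\times L$ contains $F$, $D_1$ and all $u_i,v_i$;
\item $(y,e)\in\lc D_1,u_i,v_i:i\in I\rc_A$ for every $y\in Y_1$.
\end{itemize}
Indeed, each single requirement is met by adding finitely many elements, so
it suffices to enlarge $Y_1$ and $D_1$ alternately countably many times.
Choose $d_i\in D_1\cup\{e\}$, $i\in I$, so that every element of $D_1$ occurs.

Well-order $Y_2=Y\setminus Y_1$ in type $\kappa$. For $y\in Y_2$ let $L_y$ be
the normal closure of $Y_1$ and the predecessors of $y$. Choose
$t_y\in\pi_1(D)\cap L_y$ so that every element of $\pi_1(D)$ occurs. To do
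this, assign disjoint cofinal subsets of $Y_2$ to the elements $t\in\pi_1(D)$,
put $t_y=t$ for one sufficiently large $y$ in the subset assigned to $t$, and
put $t_y=e$ elsewhere. By (R3) there is $q_y\in D$ with
$$\pi_1(q_y)=t_y,\qquad \pi_0(q_y)\in t_yyL.$$
Define $N$ as in Lemma~\ref{abs}, with $Q=\{q_y:y\in Y_2\}$.

We have $\pi_x(D)\le\pi_x(N)$ for $x=1$, and by symmetry for $x=0$. So $N$
contains all $u_i,v_i,d_i$. Since $K=\lc N,D\rc$, it also projects onto both
coordinates. Hence $R=\pi_0(N\cap K_0)$ is normal in $H$ and contains $L$,
and $R\times R\le N$. If $L_y\le R$, then $q_y\in(y,e)(R\times R)$, so
$y\in R$. By transfinite induction $R=H$ and $N=K$.

For $y\in Y_2$ the subgroup $\Delta_{\nc{Y\setminus\{y\}}}$ omits $q_y$ and
contains all the other generators. So each $q_y$ is essential, and
Lemma~\ref{abs} and (E1) complete the proof.
\end{proof}

Together with Lemma~\ref{base}, Lemmas~\ref{twonec} and~\ref{twosuf} prove
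Theorem~\ref{two}.

\section{Applications and examples}

Our first consequence contains the main theorem of \cite{L1}, with {\bf PS}
replaced by a bound on the degree.

\begin{prop}\label{noPS}
Let $|X|\ge3$, let $H$ be infinite, and let a quotient $H/R$ have a minimal
generating set $S$ of cardinality $|H|$. Assume one of the following:
\begin{enumerate}
\item $R\le H'$;
\item $H'\le R$, and $|H|$ elements of $S$ have preimages of the same finite
order $k$.
\end{enumerate}
Then $(A,X)\wr H$ has a minimal generating set.
\end{prop}
\begin{proof}
The first case follows from Lemmas~\ref{three} and~\ref{base}. In the second
case the witnesses of these $|H|$ elements have prime indices dividing $k$, so
$|H|$ of them have the same index $p$. The corresponding preimages are
linearly independent modulo $H^pH'$. Thus $H/H'$ has (T), and $\Ab(|H|)$
holds.
\end{proof}

Next we find when no restriction on $R$ is needed.

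\begin{prop}\label{all}
For $|X|\ge3$ the following are equivalent.
\begin{enumerate}
\item Every prime is active for $(A,X)$.
\item The group $(A,X)\wr H$ has a minimal generating set whenever $H$ is
infinite and has a generating set with $|H|$ essential elements.
\item The group $(A,X)\wr H$ has a minimal generating set whenever $H$ is
infinite and has a quotient with a minimal generating set of cardinality
$|H|$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume 1, and let $H$ be as in 2, with $\kappa=|H|$. Apply Lemma~\ref{dich}
to the image of the generating set in $H/H'$, with $J$ indexing the elements
that are essential in $H$. In case (a), (E3) gives $\Cm(\kappa)$. In case (b)
we get a point-finite family of $\kappa$ epimorphisms $H\to\F_{p_j}$. If one
prime occurs $\kappa$ times, then $\Md(\kappa)$ holds. Otherwise $H/H'$ has
(P). This proves 2. Adjoining the kernel to preimages of the generators shows
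that 2 implies 3.

Assume 3. Let $H$ be the direct sum of countably many copies of
$\mathbb{Z}_{(p)}$, the group of rationals with denominator prime to $p$. Then
$H/pH$ has an infinite basis. As $H$ is torsion-free and $q$-divisible for all
primes $q\ne p$, it has neither (P) nor (T). By Theorem~\ref{main}, $p$ must
be active.
\end{proof}

If $A$ is regular, every simple $\F_pA$-module is a quotient of $\F_pX$. So
$p$ is active unless $A$ is a $p$-group, and the three statements hold, for
example, for the regular cyclic group of order six. They fail for the
symmetric group of degree five, which satisfies {\bf PS}. Indeed, the only
maximal submodule of $\F_5X$ consists of the vectors with coordinate sum zero.

The following example shows that Theorem~\ref{main} and
Proposition~\ref{noPS} are false in degree two.

\begin{prop}\label{exp4}
There is a countable group $H$ of exponent four such that $H/H'$ has an
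infinite minimal generating set, but $\mathrm{Sym}(2)\wr H$ has no minimal
generating set.
\end{prop}
\begin{proof}
The variety $\mathfrak B$ defined by $x^4=e$ is locally finite by Sanov's
theorem \cite{S} and is not solvable by Razmyslov's theorem \cite{Ra}. Map its
free group of rank $2^m$ to its free group of rank $2^{m+1}$ by
$z_j\mapsto[z_{2j-1},z_{2j}]$, for $m\ge0$. The direct limit $P$ is perfect.
It is nontrivial because the successive images of the first generator are the
derived words. Let $H$ be the free product in $\mathfrak B$ of $P$ and the
free group of $\mathfrak B$ on $x_1,x_2,\ldots$. Then $H/H'$ is a direct sum
of countably many cyclic groups of order four.

An element of a generating set that lies in $H'$ lies in the Frattini subgroup
of a finite $2$-group generated by part of that set. So it is inessential, and
$\Cm(\aleph_0)$ fails. All simple quotients of $H$ have order two, since simple
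locally nilpotent groups are abelian. By Theorem~\ref{two} it remains to
exclude a minimal normal generating set $Y$.

The witnesses for such a set have index two, so $Y$ is linearly independent
modulo $H^2$. Take $c\in P$, $c\ne e$, and distinct $y_1,\ldots,y_m\in Y$ with
$c\in\nc{y_1,\ldots,y_m}$. The $y_j$ are words in $x_1,\ldots,x_r$ with
coefficients in a finite subgroup $P_0\le P$. Their matrix of exponent sums
has rank $m$ modulo two. Hence the system $y_1=\dots=y_m=e$ has a solution in
$P_0$. Indeed, by induction it can be solved modulo a central subgroup of
order two, and the solution can then be corrected by solving a linear system
over $\F_2$. A solution defines a retraction $H\to P$ that kills all $y_j$ and
fixes $c$, a contradiction.
\end{proof}

\subsection*{Automorphism groups of rooted trees}

Let $(A_i,X_i)$, $i\ge1$, be finite transitive permutation groups with
$\{0,1\}\subseteq X_i$. Consider the rooted tree whose $m$-th level is
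$\mathsf X^m=X_1\times\dots\times X_m$. The \emph{infinitely iterated wreath
product} $W$ consists of the automorphisms whose local permutations at the
vertices of level $i-1$ belong to $A_i$, for all $i$. It has cardinality
$\mathfrak c=2^{\aleph_0}$. We regard $W$ as an abstract group, so no closures
are taken below.

For every $m$ we have $W=(P_m,\mathsf X^m)\wr W_m$, where
$P_m=A_1\wr\dots\wr A_m$ and $W_m$ is defined by $A_{m+1},A_{m+2},\ldots$.
Consequently $W/W'\cong P_m/P_m'\times W_m/W_m'$. For a vertex $v$ of level
$m$, let $\rs(v)\cong W_m$ be the subgroup of elements that move only
descendants of $v$.

\begin{lemma}\label{act}
A prime is active for $(P_m,\mathsf X^m)$ if and only if it is active for some
$(A_i,X_i)$ with $i\le m$.
\end{lemma}
\begin{proof}
We use induction on $m$. Let $Q$ be the base group of $P_m=P_{m-1}\wr A_m$.
The module $\F_p\mathsf X^m$ is a direct sum of copies of $\F_pX_m$ permuted
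by $P_{m-1}$. Its quotients with trivial action of $Q$ are the quotients of
$\F_p\mathsf X^{m-1}$. If $\F_pX_m$ has a nontrivial simple quotient $S$, then
the sum of the copies of $S$ is a quotient of $\F_p\mathsf X^m$ without
trivial composition factors. Otherwise $Q$ acts trivially on every simple
quotient of $\F_p\mathsf X^m$, since such a quotient is semisimple over $Q$ by
Clifford's theorem.
\end{proof}

The next lemma uses the diagonal argument of Dixon, Neumann and Thomas
\cite{DNT}. For related results on profinite branch groups see \cite{LW}.

\begin{lemma}\label{chain}
If $W$ is the union of subgroups $U_0\le U_1\le\cdots$, then some $U_l$
contains $P_m\ltimes(W_m')^{\mathsf X^m}$ for some $m$.
\end{lemma}
\begin{proof}
Let $v_k=0^k1$. The group $W$ contains the unrestricted product
$\Pi=\prod_k\rs(v_k)$. For some $k$ the subgroup $U_k\cap\Pi$ projects onto
$\rs(v_k)$. Otherwise we could choose an omitted coordinate for every $k$ and
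obtain an element lying in no $U_k$. Put $m=k+2$ and take $l\ge k$ with
$P_m\le U_l$. Then $U_l\cap\rs(v_k)$ is a normal subgroup of
$\rs(v_k)\cong A_m\wr W_m$ containing $A_m$. Modulo this subgroup the
commuting copies of $W_m$ have the same image, which is therefore abelian. So
$U_l$ contains one copy of $W_m'$, and conjugation by $P_m$ gives the others.
\end{proof}

\begin{theorem}\label{iter}
The group $W$ has a minimal generating set if and only if one of the following
holds:
\begin{enumerate}
\item $W/W'$ has a minimal generating set of cardinality $\mathfrak c$;
\item $\dim W/W^pW'=\mathfrak c$ for a prime $p$ that is active for some
$(A_i,X_i)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (E1) and (E2), the first property is preserved when a finite subgroup of
$W/W'$ is factored out. So it gives $\Ab(\mathfrak c)$ for every $W_m$. By
Lemma~\ref{act}, the second gives $\Md(\mathfrak c)$ for $W_m$ and
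$(P_m,\mathsf X^m)$ when $m$ is large. Sufficiency now follows from
Theorem~\ref{main}.

Conversely, apply Lemma~\ref{dich} to the image in $W/W'$ of a minimal
generating set. In case (b) the first property follows from
Lemmas~\ref{abnec} and~\ref{absuf}, with $|X|=1$. In case (a) split the
removable set into parts $J_0,J_1,\ldots$ of cardinality $\mathfrak c$. Let
$U_l$ be generated by the members outside $\bigcup_{k>l}J_k$, so that
$U_lW'=W$. Take $l,m$ from Lemma~\ref{chain}.

The witnesses of the members of $J_{l+1}$ contain $U_l$. They therefore
correspond to a point-finite family of maximal $P_m$-submodules of
$(W_m/W_m')^{\mathsf X^m}$. These witnesses are not normal, so the simple
quotients are nontrivial. Since $\mathfrak c$ has uncountable cofinality,
$\mathfrak c$ of the quotients have the same characteristic. Lemmas~\ref{pf}
and~\ref{act} give the second property.
\end{proof}

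For cyclic groups the criterion becomes arithmetic.

\begin{theorem}\label{cyc}
Let $A_i$ be the regular cyclic group of order $n_i\ge2$. Then $W$ has no
minimal generating set in exactly two cases:
\begin{enumerate}
\item every prime divides only finitely many $n_i$;
\item all $n_i$ are powers of one prime and $n_i\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Summing the local permutations over each level gives an epimorphism
$\sigma:W\to B=\prod\mathbb{Z}/n_i\mathbb{Z}$. We recall why its kernel is
$W'$. Let $\sigma(t)=(1,1,\ldots)$. Conjugation in the base group of
$A_1\wr W_1$ brings $t$ to the form $a(e,\ldots,e,h)$, where $a$ is the
standard cycle. All level sums of $h$ are $1$, and conjugating by diagonal
elements we can treat $h$ in the same way. The successive conjugators fix
deeper and deeper levels, so their product converges. Thus all such $t$ are
conjugate. If $\sigma(g)=0$, then $gt$ is conjugate to $t$, so $g$ is a
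commutator.

The space $B/pB=\prod_{p\mid n_i}\F_p$ is finite or has dimension
$\mathfrak c$. If it is finite for all $p$, then (P) and (T) fail for
$\kappa=\mathfrak c$, and so do both conditions of Theorem~\ref{iter}.

Suppose that $p$ divides infinitely many $n_i$. If some $n_i$ is not a power
of $p$, then $p$ is active for $A_i$, and $W$ has a minimal generating set.
Otherwise $p$ is active for no $A_i$, and $qB=B$ for all primes $q\ne p$. Then
$W$ has a minimal generating set exactly when (T) holds at $p$. It does hold
if some value $n_i$ occurs infinitely often. If $n_i\to\infty$, each torsion
element of $B$ has almost all coordinates divisible by $p$, and (T) fails.
\end{proof}

For example, the iterated wreath product of the cyclic groups of orders
$2,4,8,\ldots$ has no minimal generating set, whereas the one with orders
$3,2,4,8,\ldots$ has one.

\end{document}
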